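# The exact rate of sparsity of character tables of groups of Lie type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsen and Miller proved that the fraction of non-zero entries in the character table of a finite simple group of Lie type tends to 0 as the rank $r$ grows. We prove that this fraction has exact order $r^{-2}$, uniformly in the field. For each classical family we obtain an asymptotic formula with an explicit leading constant and a sharp error term.

## 1. Introduction

For a finite group $G$, let $\mathrm k(G)$ be its class number, let $N(G)$ be the number of non-zero entries in its character table, and put $\Sigma(G)=N(G)/\mathrm k(G)^2$.

### Previous results

Larsen and Miller [LM], following work of Gallagher, Larsen and Miller [GLM] on $\mathrm{GL}_n(q)$, proved that $\Sigma(G)\to0$ along any sequence of simple groups of Lie type whose rank tends to infinity. They give no rate.

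Nam and Puskás [NP] treat split reductive groups with connected centre and simply connected derived group, in very good characteristic. For a fixed root datum they show that $\limsup_{q\to\infty}\Sigma$ is at most the probability that two elements of the Weyl group are conjugate. They also show that $\Sigma\to0$ as the semisimple rank $r$ grows, under hypotheses that include $q/r\to\infty$. For $S_n$, the conjugacy probability is $4.263\ldots/n^2+O(n^{-3}\log n)$, by Flajolet, Fusy, Gourdon, Panario and Pouyanne [FFGPP]; see also [BBW].

I know of no earlier rate for fixed $q$, and no earlier matching lower bound.

### New results

Rank means the rank of the ambient algebraic group. Implied constants are absolute unless the rank is explicitly fixed. They never depend on $q$.

**Theorem A.** *There is an absolute constant $C$ such that every finite simple group $G$ of Lie type and rank $r$ satisfies*
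$$C^{-1}r^{-2}\le\Sigma(G)\le Cr^{-2}.$$

For the asymptotic formula, consider the following families, where $\epsilon=\pm$ and $\mathrm{GL}^-=\mathrm{GU}$.

| Family | $H=H_n$ | $H^0$ |
|---|---|---|
| A | $\mathrm{GL}^\epsilon_n(q)$ | $\mathrm{SL}^\epsilon_n(q)$ |
| B ($q$ odd) | $\mathrm{SO}_{2n+1}(q)$ | $\Omega_{2n+1}(q)$ |
| C | $\mathrm{Sp}_{2n}(q)$ | $\mathrm{Sp}_{2n}(q)$ |
| D | $\mathrm{SO}^\epsilon_{2n}(q)$ | $\Omega^\epsilon_{2n}(q)$ |

Here SO is the identity component of the orthogonal group, so $\mathrm{SO}=\Omega$ for even $q$. A *classical group* means a group $G=K/Z$, where $H^0\le K\le H$ and $Z\le K$ consists of scalars. Every simple group of Lie type of rank $r>8$ is of this form, with $n\in\{r,r+1\}$.

Put $\kappa=\lim_{n\to\infty}\mathrm k(H_n)/q^n$ (see [FG, §3] or Lemma 2). For $\mathrm{GL}_n(q)$ one has $\kappa=1$. With $H_0$ the trivial group, define for $m\ge0$
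$$e_m=\frac{N(H_m)}{q^{2m}}\quad\text{(family A)},\qquad e_m=\frac{N(H_m)}{2q^{2m}}\quad\text{(families B, C)}.$$

In family D, for $M=\mathrm{SO}^\pm_{2m}(q)$ with $m\ge1$, choose $\tau\in \mathrm O^\pm_{2m}(q)\setminus M$. Let $N^\tau(M)$ count the pairs $(\psi,h^M)$ of an irreducible character and a class with $(\psi(h),\psi(h^\tau))\ne(0,0)$. Define
$$4q^{2m}e_m=N^\tau(\mathrm{SO}^{-\epsilon}_{2m}(q))+\begin{cases}N(\mathrm{SO}^{\epsilon}_{2m}(q))&\text{if }n-m\text{ is even},\\ N^\tau(\mathrm{SO}^{\epsilon}_{2m}(q))&\text{if }n-m\text{ is odd}.\end{cases}$$
In this family put $e_0=\frac12$ if $\epsilon=+$ and $n$ is even, and $e_0=1$ otherwise.

Finally, set
$$\gamma=\kappa^{-2}\sum_{m\ge0}e_m .$$
This depends only on $q$, the family, the sign $\epsilon$ and, in family D, the parity of $n$.

**Theorem B.** *The series converges uniformly in $q$, and $\gamma\asymp1$. For all $n$ above an absolute bound, all $q$, and every classical group $G=K/Z$,*
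$$\Sigma(G)-\frac{\gamma}{n^2}\asymp\frac{\log n}{n^3}.$$
*In families A, B and C, more precisely,*
$$\Sigma(G)=\frac{\gamma}{n^2}\Big(1+\frac{\beta\log n}{n}+O\Big(\frac1n\Big)\Big),$$
*where $\beta=2$ in family A and $\beta=1$ in families B and C.*

For example, for every prime power $q$,
$$\lim_{n\to\infty}n^2\,\Sigma(\mathrm{PSL}_n(q))=\sum_{m\ge0}\frac{N(\mathrm{GL}_m(q))}{q^{2m}}.$$

**Theorem C.** *Let $J(x)=\prod_{k\ge1}\sum_{j\ge0}(j!\,(xk)^j)^{-2}$. If $n$ and $q$ both tend to infinity, at any relative speed, then $n^2\Sigma(G)$ tends to*

- $J(1)=4.263\ldots$ *in family A;*
- $\frac12J(2)^2=1.103\ldots$ *in families B and C;*
- $J(2)^2-\frac12J(4)=1.653\ldots$ *in family D with $\epsilon=+$ and $n$ even;*
- $J(2)^2=2.207\ldots$ *in the remaining cases of family D.*

### Method

A non-zero entry forces its row and column to be compatible with a common type of maximal torus. An $\ell^2$ estimate then shows that, for almost all non-zero entries, this torus has one very long cycle. Such entries are linear combinations of roots of unity whose coefficients are character values of a smaller classical group. Zsigmondy primes make these roots of unity linearly independent in almost all cases.

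Comparison of tori is used in [NP] for regular semisimple classes and characters in general position. The dominance of one long cycle is the mechanism behind the result for $S_n$ in [BBW]. Zsigmondy primes, and the control of repeated factors of characteristic polynomials, appear in [LM].

## 2. Notation and standard facts

Write $H=\mathbf H^F$, and $X=\mathbf X^F$ for any $F$-stable subgroup $\mathbf X$. The dual group $\mathbf H^*$ is $\mathrm{GL}_n$, $\mathrm{Sp}_{2n}$, $\mathrm{SO}_{2n+1}$, $\mathrm{SO}_{2n}$ in families A, B, C, D respectively. Let $V$ be the natural module over $\overline{\mathbb F}_q$, let $\mu_j\le\overline{\mathbb F}_q^\times$ be the group of $j$-th roots of unity, and let $p(j)$ be the partition function.

### Blocks

A *type* $c$ is an integer $k\ge1$ in family A, and a pair $(k,\eta)$ with $\eta=\pm$ otherwise. Its *length* is $|c|=k$. To each type attach a cyclic group $T_c$ and a group $W_c$ acting on it.

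| $c$ | $T_c$ | $W_c$ | Generators act by |
|---|---|---|---|
| $k$ | $\mu_{q^k-\epsilon^k}$ | $C_k$ | $\lambda\mapsto\lambda^{\epsilon q}$ |
| $(k,+)$ | $\mu_{q^k-1}$ | $C_k\times C_2$ | $\lambda\mapsto\lambda^q,\ \lambda\mapsto\lambda^{-1}$ |
| $(k,-)$ | $\mu_{q^k+1}$ | $C_{2k}$ | $\lambda\mapsto\lambda^q$ |

Call $\lambda\in T_c$ *regular* if its stabilizer in $W_c$ is trivial. Its orbit $f$ is then a *block* of type $c$ and length $|f|:=|c|$. The blocks partition $\overline{\mathbb F}_q^\times$ in family A, and $\overline{\mathbb F}_q^\times\setminus\{\pm1\}$ otherwise. There are at most $2q^k$ blocks of length $k$. For a multiset $\alpha$ of types, $|\alpha|$ denotes its total length.

The *spectrum* of an element of $H$ or $H^*$ is its multiset of eigenvalues on the natural module. It consists of blocks $f$ with multiplicities $j_f$ and, outside family A, the eigenvalues $\pm1$ with multiplicities $2n_\pm$. In odd-dimensional orthogonal groups there is one further eigenvalue 1. We put $n_\pm=0$ in family A, and $n_-=0$ for even $q$.

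The *size* of the spectrum is $n_++n_-+\sum j_f|f|=n$. Counting characteristic polynomials shows that there are at most $2q^j$ spectra of size $j$ (cf. [LM, §4]).

A block is *simple* if $j_f=1$. Deleting the simple blocks leaves the *core* of the spectrum. We write $\alpha(g)$ for the multiset of types of the simple blocks of $g$.

### Tori

Let $\mathbf T$ be an $F$-stable maximal torus. Its non-zero weights on $V$ are $\varepsilon_1,\dots,\varepsilon_n$ in family A, and $\pm\varepsilon_1,\dots,\pm\varepsilon_n$ otherwise. Accordingly, $F$ acts on them as $\epsilon q$ times a permutation, or as $q$ times a signed permutation. The cycle type is a multiset of types $\nu(\mathbf T)$ with $|\nu(\mathbf T)|=n$. Dual tori have the same cycle type.

The cycles decompose $\mathbf T$ as a direct product. Call a factor $\mathbf S$ belonging to a cycle of type $c$ a *$c$-torus*. Put $k=|c|$ and $m=n-k$.

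**(T1)** We have $S\cong T_c$ and $C_{\mathbf H}(\mathbf S)=\mathbf S\times\mathbf M$, where $\mathbf M$ is the group of the same family and rank $m$ on $V^{\mathbf S}$. In family D with $c=(k,\eta)$, the sign of $M$ is $\epsilon\eta$.

Moreover, $S$ maps onto $H/H^0$. In family A this is surjectivity of the norm $T_c\to\mu_{q-\epsilon}$. For orthogonal groups with $q$ odd, the preimage of $\mathbf S$ in the spin group is a torus isogenous to $\mathbf S$. It has $|S|$ rational points, so $S\cap\Omega$ has index 2 in $S$.

**(T2)** Put $W_{\mathbf S}=N_H(\mathbf S)/(S\times M)$. In families A, B and C, the $c$-tori form one $H$-class, $W_{\mathbf S}=W_c$, and $N_H(\mathbf S)$ acts on $M$ by inner automorphisms.

In family D, let $W_c^0\le W_c$ consist of the elements with an even number of sign changes. It equals $W_c$ if $c=(k,+)$ with $k$ even, and has index 2 otherwise.

- If $m\ge1$, there is one class of $c$-tori and $W_{\mathbf S}=W_c$. Up to inner automorphisms, $W_c^0$ acts trivially on $M$ and the other elements act as $\tau$.
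- If $m=0$, then $c=(n,\epsilon)$, there are $2/[W_c:W_c^0]$ classes, and $W_{\mathbf S}=W_c^0$.

To see this, apply the Lang–Steinberg theorem to the conjugates of a coordinate torus of rank $k$. Its normalizer modulo its centralizer is $S_k$ in family A, $W(D_k)$ in family D with $m=0$, and $W(B_k)$ otherwise. The group $W_c$ is the centralizer of a cycle of type $c$ in $S_k$ or $W(B_k)$. The action on $M$ is read off from the action on $V^{\mathbf S}$.

**(T3)** Suppose $s\in T$ has a simple block $f$ of type $c$. The weights whose value at $s$ lies in $f$ form a cycle of type $c$. Hence $\alpha(s)\subseteq\nu(\mathbf T)$.

The corresponding $c$-torus $\mathbf S(s,f)$ consists of the elements that preserve each eigenline of $s$ with eigenvalue in $f$ and act trivially on the other eigenspaces. It is therefore independent of $\mathbf T$, and it is centralized by $C_{\mathbf H}(s)$.

The same descriptions of tori hold in $\mathbf H^*$. Duality matches the classes of $c$-tori, and $\mathbf S\times\mathbf M$ is dual to $\mathbf S^*\times\mathbf M^*$.

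### Characters

We use the following published results. The book [GM] is a general reference.

**(L1)** The set $\mathrm{Irr}(H)$ is the disjoint union of the Lusztig series $\mathcal E(H,t)$, indexed by the semisimple classes of $H^*$. The series $\mathcal E(H,t)$ is in bijection with the irreducible characters of $C_{\mathbf H^*}(t)^F$ lying over unipotent characters of $C^\circ_{\mathbf H^*}(t)^F$ ([Lu], [DM, 13.23]). We define the spectrum of $\chi\in\mathcal E(H,t)$, and $\alpha(\chi)$, to be those of $t$.

**(L2)** If $\mathbf L$ and $\mathbf L^*$ are dual $F$-stable Levi subgroups and $C_{\mathbf H^*}(t)\le\mathbf L^*$, then Lusztig induction $R_{\mathbf L}^{\mathbf H}$ gives, up to sign, a bijection $\mathcal E(L,t)\to\mathcal E(H,t)$ [DM, 13.25].

**(L3)** Let $g\in H$ have semisimple part $s$, and let $Y=\{y\in H:s\in{}^y\mathbf L\}$. By the character formula [DM, 12.2], $R_{\mathbf L}^{\mathbf H}\varphi(g)=0$ if $Y$ is empty. If $C^\circ_{\mathbf H}(s)\le{}^y\mathbf L$ for all $y\in Y$, the formula reduces to
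$$R_{\mathbf L}^{\mathbf H}\varphi(g)=|L|^{-1}\sum_{y\in Y}\varphi(y^{-1}gy).$$
Also, $R_{\mathbf L}^{\mathbf H}$ preserves the central character on $Z(\mathbf H)^F$.

**(L4)** There is an isomorphism $z\mapsto\hat z$ from the scalars in $H^*$ onto $\mathrm{Irr}(H/H^0)$, and $\hat z\,\mathcal E(H,t)=\mathcal E(H,zt)$ ([DM, 13.30], [GM, §2.5]). In family A, the inclusion of the centre is dual to the determinant. Hence $\chi\in\mathcal E(H,t)$ is trivial on $Z$ if and only if $\det t$ lies in the subgroup of index $|Z|$ in $\mu_{q-\epsilon}$.

**(L5)** The group $\mathrm{GL}_j^\pm(q)$ has $p(j)$ unipotent classes and $p(j)$ unipotent characters. For symplectic and special orthogonal groups of rank $j$, both numbers are at most $u(j)$, for some sequence $u(j)=e^{o(j)}$ independent of $q$ [LM, §§6–7].

## 3. Counting classes and characters

The centralizer of a semisimple element of $H$ or $H^*$ has at most two components. The rational points of its identity component form a product of groups $\mathrm{GL}^\pm_{j_f}(q^{|f|})$ and of symplectic or special orthogonal groups of ranks $n_+$ and $n_-$. A spectrum belongs to at most two geometric semisimple classes, and hence to at most four rational ones.

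By Jordan decomposition, (L1) and (L5), at most
$$w=8\,u(n_+)u(n_-)\prod_fp(j_f)$$
classes of $H$, and at most $w$ irreducible characters, have a given spectrum. The weight $w\ge1$ depends only on the core.

Call a class or character *degenerate* if its core has size greater than $n/10$, or if its spectrum is invariant under multiplication by a scalar $z\neq1$. Here $z\in\mu_{q-\epsilon}$ in family A, and $z=-1$ otherwise. Put $\Delta=q^{29n/30}$.

**Lemma 1.** (a) *For all $m\geq 0$, we have $\sum_Rw(R)^2\ll q^{2m/3}$, where $R$ runs over the cores of size $m$.*

(b) *For $n\ge5$, there are $O(\Delta)$ degenerate classes and characters.*

*Proof.* (a) The generating function of these sums is dominated coefficientwise by
$$64\Big(\sum_{j\ge0}u(j)^2z^j\Big)^2\prod_f\Big(1+\sum_{j\ge2}p(j)^2z^{j|f|}\Big).$$
Take $z=q^{-2/3}\le2^{-2/3}$. The first sum is $O(1)$, and the inner sum is $O(q^{-4|f|/3})$. Since $\sum_k2q^{k}q^{-4k/3}=O(1)$, the whole expression is $O(1)$. This proves (a).

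(b) Cores of size greater than $n/10$ contribute $\ll\sum_{m>n/10}q^{2m/3}q^{n-m}\ll\Delta$.

If a spectrum is invariant under a scalar of order $j\ge2$, its $i$-th elementary symmetric function vanishes unless $j\mid i$. Outside the unitary case, the spectrum is determined by these functions for $i\le n$, and they lie in $\mathbb F_q$. In the unitary case it is determined by the determinant and the functions with $i\le n/2$, which lie in $\mathbb F_{q^2}$. Summing over the scalars, there are $O(q^{n/2+2})$ invariant spectra.

By (a), the sum of $w^2$ over all spectra of size $n$ is $O(q^n)$. By Cauchy–Schwarz, the invariant spectra have total weight $O(q^{3n/4+1})=O(\Delta)$. ∎

The limits $\kappa$ are known [FG], but we need an error term that is uniform in $q$.

**Lemma 2.** *For all $n\ge1$, we have $\mathrm k(H_n)=\kappa q^n+O(q^{2n/3})$. Moreover $\kappa\asymp1$, and $\kappa\to1$ as $q\to\infty$.*

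*Proof.* In family A, the generating function of $\mathrm k(H_n)$ is $\prod_{i\ge1}(1-\epsilon z^i)/(1-qz^i)$ [FG, §3].

In the other families, let $\delta=\gcd(2,q-1)$ and let $\eta_f$ be the sign of a block $f$. The map $\lambda\mapsto\lambda+\lambda^{-1}$ identifies blocks of length $k$ with monic irreducible polynomials of degree $k$ other than $x\pm2$. Hence
$$\prod_f(1-z^{|f|})^{-1}=\frac{(1-z)^\delta}{1-qz}.$$
Counting monic polynomials prime to $x(x^2-1)$ gives
$$\prod_f(1-z^{|f|})^{-1}(1-\eta_fz^{|f|})^{-1}=\frac{(1-z)^{\delta+1}}{1-qz}.$$
It follows that
$$\Pi(z):=\prod_f\sum_jp(j)z^{j|f|}=\prod_{i\ge1}\frac{(1-z^i)^\delta}{1-qz^i},$$
$$\Pi^-(z):=\prod_f\sum_jp(j)\eta_f^jz^{j|f|}=\Pi(z^2)\prod_{i\text{ odd}}(1-z^i).$$

Decompose an element as the orthogonal sum of a part with eigenvalues $\pm1$ and a part without them. By Wall's classification [W], the second part is specified up to isometry by a partition of $j_f$ for each block $f$. In the orthogonal case its space has sign $\prod\eta_f^{j_f}$, and its centralizer lies in the special orthogonal group.

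Let $U(z)$, or $U^\pm(z)$ in family D, be the generating function by rank for classes with all eigenvalues $\pm1$. The constant terms are $U(0)=1$, $U^+(0)=2$ and $U^-(0)=0$. The value 2 records that, in family D, an O-class without eigenvalues $\pm1$ splits into two SO-classes. By Witt's theorem, the generating function of $\mathrm k(H_n)$ is $U\Pi$ in families B and C. In family D it is, apart from its constant term,
$$U\Pi+\tfrac{\epsilon}{2}(U^+-U^-)\Pi^-,\qquad\text{where } U:=\tfrac12(U^++U^-).$$
The coefficients of $U$ and $U^\pm$ are subexponential, uniformly in $q$, by the bound $w$.

In every family, the generating function therefore has the form $\Phi(z)/(1-qz)+\Psi(z)$, with $\Phi$ and $\Psi$ holomorphic and uniformly bounded on $|z|\le q^{-2/3}$. On the boundary circle, $|1-qz|\ge2^{1/3}-1$. The residue theorem gives the estimate with $\kappa=\Phi(1/q)$. Explicitly,
$$\kappa=\prod_{i\ge1}\frac{1-\epsilon q^{-i}}{1-q^{-i}}\ \text{ in family A},\qquad\kappa=U(1/q)\prod_{i\ge1}(1-q^{-i})^{\delta-1}\ \text{ otherwise}.$$
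The remaining assertions follow. ∎

## 4. Reduction to a subtable of $H$

In §§4–6, $n$ exceeds a suitable absolute constant. Fix $G=K/Z$, and put $a=[H:K]$ and $b=|Z|$. Both divide $q-\epsilon$ in family A, and both divide $\gcd(2,q-1)$ otherwise.

Let $\mathcal X$ be the set of $H$-classes contained in $K$, and let $\mathcal Y=\mathrm{Irr}(H/Z)$. Let $N_0$ be the number of non-zero entries in the subtable $\mathcal Y\times\mathcal X$.

**Lemma 3.** $\displaystyle\Sigma(G)=\frac{ab\,N_0}{\kappa^2q^{2n}}+O(n^{-3})$.

*Proof.* A non-degenerate class $g^H\in\mathcal X$ has a simple block. By (T1) and (T3), $C_H(g)K=H$, so it is a single $K$-class. The group $Z$ permutes these classes freely. They therefore map $b$-to-one to classes of $G$.

By (L4), $\mathrm{Irr}(H/K)$ permutes the non-degenerate characters in $\mathcal Y$ freely. Since $H/K$ is cyclic, Clifford theory shows that they restrict irreducibly to $K$ and map $a$-to-one to characters of $G$.

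The remaining classes and characters of $G$ number $O(a\Delta)$, by Lemma 1.

For $\lambda\in\mathrm{Irr}(H/K)$, multiplication by $\lambda$ on the class functions of $H$ has trace $\sum_{g^H}\lambda(g)$. This trace also equals the number of irreducible characters fixed by $\lambda$, which is $O(\Delta)$ if $\lambda\ne1$. Averaging over $\lambda$ gives $|\mathcal X|=\mathrm k(H)/a+O(\Delta)$. Consequently
$$\mathrm k(G)=\frac{\kappa q^n}{ab}+O(a\Delta),\qquad N(G)=\frac{N_0}{ab}+O(a\Delta q^n).$$
Since $a,b\le q+1$, the resulting error in $\Sigma(G)$ is $O(q^{5-n/30})=O(n^{-3})$. ∎

## 5. Entries without a long block

**Lemma 4.** *If $\chi\in\mathrm{Irr}(H)$ and $\chi(g)\ne0$, there is a multiset of types $\nu$ with $|\nu|=n$ that contains both $\alpha(g)$ and $\alpha(\chi)$.*

*Proof.* Let $\chi\in\mathcal E(H,t)$. Let $\mathbf L^*$ be the centralizer of the product of the tori $\mathbf S(t,f)$, over the simple blocks $f$ of $t$. By (T3), it is an $F$-stable Levi subgroup containing $C_{\mathbf H^*}(t)$. The cycle type of each of its $F$-stable maximal tori contains $\alpha(\chi)$. The same then holds for the dual Levi subgroup $\mathbf L$.

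By (L2), $\chi=\pm R_{\mathbf L}^{\mathbf H}\varphi$ for some $\varphi$. By (L3), a conjugate of the semisimple part of $g$ lies in $L$, and hence in an $F$-stable maximal torus $\mathbf T$ of $\mathbf L$. By (T3), we may take $\nu=\nu(\mathbf T)$. ∎

If a multiset $\alpha$ contains the type $c$ exactly $j_c$ times, put
$$z_\alpha=\prod_c|W_c|^{j_c}j_c!,\qquad \omega(\alpha)=\prod_c\frac{(2/|c|)^{j_c}}{j_c!}.$$

**Lemma 5.** *The sum of $\omega(\alpha)^2$ over all $\alpha$ with $|\alpha|=l$ whose parts have length at most $8l/9$ is $O(l^{-3})$.*

*Proof.* There are at most two types of each length, and $j!^2\ge j!$. So the sum is at most
$$\sum_{j\ge2}\frac{8^j}{j!}\sum_{\substack{k_1+\dots+k_j=l\\ 1\le k_i\le8l/9}}(k_1\cdots k_j)^{-2}.$$
The largest $k_i$ is at least $l/j$, and the second largest is at least $l/(9j)$. Choose their positions, bound the factor of the largest by $j^2/l^2$, and sum over the other variables. Since $\sum_{k\ge x}k^{-2}\le2/x$ for $x>0$, the inner sum is at most
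$$j^2\cdot\frac{j^2}{l^2}\cdot\frac{18j}{l}\cdot2^{j-2}.$$
Finally, $\sum_j16^jj^5/j!$ converges. ∎

Call a class or character *long* if its spectrum has a block of length greater than $4n/5$. Such a block is unique and simple. Let $N_{\rm long}$ count the non-zero entries of $\mathcal Y\times\mathcal X$ whose row and column are both long.

**Proposition 6.** $\displaystyle N_0-N_{\rm long}\ll\frac{q^{2n}}{ab\,n^3}$.

*Proof.* Degenerate rows and columns contain $O(\Delta q^n)$ entries, which is within the bound.

For $|\nu|=n$, let $x(\nu)$ and $y(\nu)$ count the non-degenerate members of $\mathcal X$ and $\mathcal Y$, respectively, whose multiset $\alpha$ is contained in $\nu$. Call $\nu$ *short* if all its parts have length at most $4n/5$. If $\nu$ is not short, then every $\alpha\subseteq\nu$ with $|\alpha|\ge9n/10$ contains its longest part. By Lemma 4, it therefore suffices to bound $\sum_{\nu\text{ short}}x(\nu)y(\nu)$.

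Fix a core $R$ of size $m\le n/10$, and fix $\alpha$ with $|\alpha|=n-m$. A set of distinct blocks with types $\alpha$ arises from exactly $z_\alpha$ elements of $T_\alpha=\prod_cT_c^{j_c}$, and
$$|T_\alpha|/z_\alpha\le q^{n-m}\omega(\alpha).$$
Hence the number of classes in $\mathcal X$ with these data is
$$\ll w(R)\,q^{n-m}\omega(\alpha)/a.$$
To justify the factor $1/a$, note that $a\le2$ outside family A. In family A, the determinant $T_\alpha\to\mu_{q-\epsilon}$ is a surjective homomorphism, and membership in $K$ confines its value to one coset of a subgroup of index $a$. By (L4), the same bound holds for $\mathcal Y$, with $b$ in place of $a$.

Summing over $R$ with Lemma 1(a), and writing $\sigma=\nu-\alpha$, we obtain
$$x(\nu)\ll\frac{q^n}{a}\sum_{\sigma\subseteq\nu,\ |\sigma|\le n/10}q^{-|\sigma|/3}\,\omega(\nu-\sigma).$$
If $\nu$ is short, then $\nu-\sigma$ has total length $l\ge9n/10$ and parts of length at most $4n/5\le8l/9$. For fixed $\sigma$, the map $\nu\mapsto\nu-\sigma$ is injective. Minkowski's inequality and Lemma 5 give
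$$\Big(\sum_{\nu\text{ short}}x(\nu)^2\Big)^{1/2}\ll\frac{q^n}{a\,n^{3/2}}\sum_\sigma q^{-|\sigma|/3}\ll\frac{q^n}{a\,n^{3/2}},$$
because $\sum_\sigma q^{-|\sigma|/3}\le\prod_{k\ge1}(1-2^{-k/3})^{-2}<\infty$. The same estimate holds for $y$, with $b$ in place of $a$. Cauchy–Schwarz completes the proof. ∎

## 6. Entries with a long block

The following is a version of a classical non-vanishing argument for Gaussian periods; compare [E].

**Lemma 7.** *Let $d$ be squarefree and prime to $v$, and let $\zeta\in\mathbb C$ be a root of unity whose order is divisible by $d$. If the integers $i_1,\dots,i_s$ are prime to $d$ and distinct modulo $d$, then $\zeta^{i_1},\dots,\zeta^{i_s}$ are linearly independent over the $v$-th cyclotomic field.*

*Proof.* Write $\zeta=\xi\prod_{\ell\mid d}\zeta_\ell$, where $\ell$ runs over primes, $\zeta_\ell\ne1$ has $\ell$-power order, and $\xi$ has order prime to $d$. Let $E$ be the field generated by $\xi$ and the $v$-th roots of unity. Then $E(\zeta)=E\otimes\bigotimes_\ell\mathbb Q(\zeta_\ell)$, with tensor products over $\mathbb Q$.

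For fixed $\ell$, the subspaces $U_{\ell,i}=\zeta_\ell^i\,\mathbb Q(\zeta_\ell^\ell)$, for $i\in(\mathbb Z/\ell)^\times$, are independent. If $\zeta_\ell$ has order $\ell$, this holds because the primitive $\ell$-th roots of unity are independent over $\mathbb Q$. Otherwise it holds because $\zeta_\ell$ has degree $\ell$ over $\mathbb Q(\zeta_\ell^\ell)$.

So the spaces $E\otimes\bigotimes_\ell U_{\ell,i}$, for $i\in(\mathbb Z/d)^\times$, are independent. The $i$-th one contains $E\zeta^i$. ∎

**Lemma 8.** *Let $|c|=k>4n/5$, and let $M$ be as in (T1). There is a squarefree divisor $d$ of $|T_c|$, prime to $ab|M|$, such that $W_c$ acts faithfully on the subgroup of order $d$ in $T_c$. It has at most two prime factors, each greater than $k/2$.*

*Proof.* By Zsigmondy's theorem, for $j>6$ there is a prime $\ell_j$ modulo which $q$ has order $j$. Choose $d$ as follows.

- For $\mathrm{GL}_n(q)$, take $d=\ell_k$.
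- For $\mathrm{GU}_n(q)$, take $d=\ell_{2k}$, $\ell_k$ or $\ell_{k/2}$ according as $k$ is odd, $0\bmod4$ or $2\bmod4$. Then $-q$ has order $k$ modulo $d$.
- For $c=(k,-)$, take $d=\ell_{2k}$.
- For $c=(k,+)$ with $k$ odd, take $d=\ell_k$. Then $-1$ is not a power of $q$ modulo $d$.
- For $c=(k,+)$ with $k$ even, take $d=\ell_k\ell_{k/2}$. The only non-identity element of $W_c$ acting trivially modulo $\ell_k$ is $-q^{k/2}$, and it acts as $-1$ modulo $\ell_{k/2}$.

Modulo any prime that divides $|M|$ but not $q$, the order of $q$ is at most $2(n-k)<k/2$. Modulo a prime dividing $ab$, it is at most 2. So $d$ is prime to $ab|M|$. ∎

**Proposition 9.**
$$N_{\rm long}=\frac{q^{2n}}{ab}\Big(1+O\Big(\frac1n\Big)\Big)\sum_{0\le m<n/5}\frac{e_m}{(n-m)^2}.$$

*Proof.* Let $\mathbf S$ run over representatives of the $H$-classes of $c$-tori, for all $c$ with $|c|>4n/5$. Put $\mathbf L=C_{\mathbf H}(\mathbf S)=\mathbf S\times\mathbf M$.

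*Columns.* Let $g$ be long, with semisimple part $s$ and long block $f$. The torus $\mathbf S(s,f)$ is canonically attached to $g$ and commutes with it. After conjugation it is one of the chosen tori $\mathbf S$, and $g=(x,h)\in S\times M$ with $x$ regular. Conversely, every such pair is long and has attached torus $\mathbf S$.

Two such pairs are $H$-conjugate if and only if they are $N_H(\mathbf S)$-conjugate, and $W_{\mathbf S}$ acts freely on the regular elements of $S$. So each long class belongs to exactly one $\mathbf S$ and comes from exactly $|W_{\mathbf S}|$ pairs $(x,h^M)$.

*Rows.* Call $\theta\in\mathrm{Irr}(S)$ regular if it corresponds to a regular element under the duality isomorphism $\mathrm{Irr}(S)\cong S^*$. Apply the preceding argument to the long semisimple classes of $H^*$, and then apply (L2). Each long character belongs to exactly one $\mathbf S$. It equals $\pm R_{\mathbf L}^{\mathbf H}(\theta\otimes\psi)$ for exactly $|W_{\mathbf S}|$ pairs $(\theta,\psi)$ with $\theta$ regular and $\psi\in\mathrm{Irr}(M)$.

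*Values.* Let $\chi=\pm R_{\mathbf L}^{\mathbf H}(\theta\otimes\psi)$, and let $g$ be any long element, with $s$ and $f$ as above. Suppose $s\in{}^y\mathbf L$ with $y\in H$. An $F$-stable maximal torus of ${}^y\mathbf L$ containing $s$ has both ${}^y\mathbf S$ and $\mathbf S(s,f)$ among its factors. Only one factor can have rank greater than $n/2$. Hence ${}^y\mathbf S=\mathbf S(s,f)$, and so $C_{\mathbf H}(s)\le{}^y\mathbf L$.

By (L3), $\chi(g)=0$ unless $g$ and $\chi$ belong to the same $\mathbf S$. If they do, and $g=(x,h)$, then
$$\chi(g)=\pm\sum_{w\in W_{\mathbf S}}\theta(x^w)\,\psi(h^w).\tag{1}$$

*Counting.* Fix $(\psi,h^M)$. If $\psi(h^w)=0$ for all $w$, then (1) vanishes for all $x$ and $\theta$. Suppose that some $\psi(h^w)$ is non-zero.

By (T1), the condition $(x,h)\in K$ says that $x$ lies in a certain coset of a subgroup of index $a$ in $S$. The projection $Z\to S$ is injective. So, by (L3), the condition $\chi\in\mathcal Y$ says that $\theta$ lies in a certain coset of a subgroup of index $b$ in $\mathrm{Irr}(S)$. These two cosets contain $|S|^2/(ab)$ pairs $(x,\theta)$.

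Take $d$ from Lemma 8. Call a pair *good* if, for each prime $\ell\mid d$, the $\ell$-parts of $x$ and $\theta$ generate the Sylow $\ell$-subgroups of $S$ and $\mathrm{Irr}(S)$. Since $d$ is prime to $ab$, the proportion of good pairs in the two cosets is
$$\prod_{\ell\mid d}(1-1/\ell)^2=1-O(1/n).$$

For a good pair, $x$ and $\theta$ are regular by Lemma 8, and $d$ divides the order of $\zeta=\theta(x)$. Also $\theta(x^w)=\zeta^{i(w)}$, where the exponents $i(w)$ are distinct units modulo $d$. The values $\psi(h^w)$ lie in the $|M|$-th cyclotomic field. So (1) is non-zero, by Lemma 7.

The number of non-zero entries belonging to $\mathbf S$ is therefore
$$\Big(1+O\Big(\frac1n\Big)\Big)\frac{|S|^2}{ab\,|W_{\mathbf S}|^2}\;\#\{(\psi,h^M):\psi(h^w)\ne0\text{ for some }w\in W_{\mathbf S}\}.$$
Here $|S|=q^k\pm1$, with $k=n-m$. By (T2), the tori with a given $m$ are as follows.

- In family A there is one, with $|W_{\mathbf S}|=k$. The last factor is $N(H_m)$.
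- In families B and C there are two, each with $|W_{\mathbf S}|=2k$ and last factor $N(H_m)$.
- In family D with $m\ge1$ there is one for each $\eta$, with $|W_{\mathbf S}|=2k$ and $M=\mathrm{SO}^{\epsilon\eta}_{2m}(q)$. The last factor is $N(M)$ if $\eta=+$ and $k$ is even, and $N^\tau(M)$ otherwise.
- In family D with $m=0$ the last factor is 1. There are two tori with $|W_{\mathbf S}|=2n$ if $\epsilon=+$ and $n$ is even. Otherwise there is one, with $|W_{\mathbf S}|=n$.

In each case the total is $(1+O(1/n))\,q^{2n}e_m/(ab\,k^2)$. ∎

## 7. Proofs of the theorems

### Proof of Theorem B

Lemma 3 and Propositions 6 and 9 give
$$\Sigma(G)=\frac{1+O(1/n)}{\kappa^2}\sum_{0\le m<n/5}\frac{e_m}{(n-m)^2}+O(n^{-3}).\tag{2}$$

Let $s_m\le1$ be the supremum of $\Sigma(H_m)$ over all families, signs and $q$, with $s_0=1$. By Lemma 2 and the inequality $N^\tau\le2N$, we have $e_m\ll s_m$. Taking $G=H$ in (2) gives
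$$s_n\ll n^{-2}\sum_{0\le m<n/5}s_m.$$
Apply this three times. The bound $s_m\le1$ gives $s_n\ll1/n$. That gives $s_n\ll n^{-2}\log n$. So $\sum s_m$ converges, and hence $s_n\ll n^{-2}$.

Thus $e_m\ll(m+1)^{-2}$, and the series for $\gamma$ converges uniformly. Since $e_0\ge\frac12$ and $\kappa\asymp1$, we have $\gamma\asymp1$.

For $m<n/5$ we have $(n-m)^{-2}=n^{-2}+2mn^{-3}+O(m^2n^{-4})$. Also $\sum_{m\ge n/5}e_m\ll1/n$. So (2) becomes
$$\Sigma(G)=\frac\gamma{n^2}+\frac{2}{\kappa^2n^3}\sum_{m<n/5}me_m+O(n^{-3}).\tag{3}$$
In particular $\Sigma(G)=\gamma n^{-2}+O(n^{-3}\log n)$.

Applying this estimate and Lemma 2 to the groups $H_m$ shows that $e_m\asymp m^{-2}$ for all $m$ above an absolute bound. The sum in (3) is therefore $\asymp\log n$, which proves the first formula.

In families A, B and C, the same substitution gives
$$e_m=\frac{\beta\kappa^2\gamma}{2m^2}+O\Big(\frac{\log m}{m^3}\Big).$$
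Inserting this in (3) proves the second formula. ∎

### Proof of Theorem A

For $r$ above an absolute bound, the result follows from Theorem B. It remains to show that $\Sigma(G)\gg1$ for each fixed $r$. Since $\Sigma(G)>0$, we may discard finitely many groups.

Write $G=\mathbf G^F/Z(\mathbf G^F)$, with $\mathbf G$ simple and simply connected and with Weyl group $W$. Let $q$, which is now large, be the absolute value of the eigenvalues of $F$ on the character lattice. This convention covers the Suzuki and Ree groups. The centre has bounded order.

The proportion of regular semisimple elements in $\mathbf G^F$ tends to 1 as $q\to\infty$ [GL]. Such an element $s$ has a maximal torus $\mathbf T$ as its centralizer, and $|T|\asymp q^r$. So these elements give $\gg q^r$ classes of $G$, each with centralizer of order $\gg q^r$.

By [DL, 7.6],
$$\chi(s)=\sum_{\theta\in\mathrm{Irr}(T)}\langle\chi,R_{\mathbf T}^{\mathbf G}\theta\rangle\,\theta(s).$$
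The characters $\theta$ that contribute are geometrically conjugate [DL, 6.3], so there are at most $|W|$ of them. Each coefficient has absolute value at most $|W|^{1/2}$ [DL, 6.8]. Hence $|\chi(s)|\le|W|^{3/2}$.

By column orthogonality, each of these columns has $\gg q^r$ non-zero entries. So $N(G)\gg q^{2r}$, while $\mathrm k(G)\ll q^r$ by [FG]. ∎

### Proof of Theorem C

By Theorem B and Lemma 2, it suffices to find $\lim_{q\to\infty}e_m$ for each fixed $m\ge1$ and to sum, including $e_0$.

By Lemma 1(a), only $O(q^{m-1/3})$ classes and characters of $H_m$ have non-empty core. An element $x$ with empty core is semisimple, and its centralizer is a maximal torus. A character with empty core is $\pm R_{\mathbf T}^{\mathbf H_m}\theta$, by (L2).

Put $W_{\mathbf T}=N_{H_m}(\mathbf T)/T$. Each class meets $T$ in boundedly many elements, and likewise for the dual torus. So almost all $x\in T$ and almost all $\theta\in\mathrm{Irr}(T)$ have empty core. Each class of tori therefore accounts for $(1+o(1))q^m/|W_{\mathbf T}|$ rows, and asymptotically as many columns. By (L3), entries belonging to non-conjugate tori vanish, and those belonging to the same torus equal
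$$\pm\sum_{w\in W_{\mathbf T}}\theta(x^w).$$

We claim that this sum is non-zero for almost all $(x,\theta)$. Mann's theorem [M] says that, in a minimal vanishing sum of $j$ roots of unity, the ratio of any two terms has order dividing $j!$. So if the sum vanishes, then $\theta(x^{-1}x^w)^v=1$ for some $w\ne1$, where $v=|W_{\mathbf T}|!$.

The kernel of the endomorphism $x\mapsto x^{-1}x^w$ contains no element with empty core. Hence the size of its image tends to infinity. The abelian group $T$ has at most $m$ generators, so it has boundedly many elements of any given order. Thus the order of $y=(x^{-1}x^w)^v$ tends to infinity in probability. Given $y$, the probability that $\theta(y)=1$ is the reciprocal of that order. This proves the claim, and so
$$\lim_{q\to\infty}q^{-2m}N(H_m)=\sum_{[\mathbf T]}|W_{\mathbf T}|^{-2}.$$
In particular, the bound of [NP] is an equality for $\mathrm{GL}_m$.

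In families A, B and C, each $\nu$ with $|\nu|=m$ gives one class of tori, with $|W_{\mathbf T}|=z_\nu$. The sum of $z_\nu^{-2}$ over all $\nu$ is $J(1)$ in family A and $J(2)^2$ otherwise. This gives the first two limits.

In family D, each $\nu$ occurs in exactly one of the groups $\mathrm{SO}^\pm_{2m}(q)$. Call $\nu$ *even* if all its parts are $(k,+)$ with $k$ even.

- If $\nu$ is not even, it gives one class of tori, with $|W_{\mathbf T}|=z_\nu/2$. It contributes $4z_\nu^{-2}$ to the limits of both $q^{-2m}N$ and $q^{-2m}N^\tau$.
- If $\nu$ is even, it gives two classes in $\mathrm{SO}^+_{2m}(q)$, interchanged by $\tau$, with $|W_{\mathbf T}|=z_\nu$. It contributes $2z_\nu^{-2}$ and $4z_\nu^{-2}$ respectively.

Hence each $\nu$ contributes $z_\nu^{-2}$ to $\lim_q\sum_me_m$, except that even $\nu$ contribute $\frac12z_\nu^{-2}$ when $\epsilon=+$ and $n$ is even. This also holds for the empty $\nu$, by the definition of $e_0$. Since $\sum_{\nu\text{ even}}z_\nu^{-2}=J(4)$, the last two limits follow. ∎
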